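# Accumulating driver mutations: Bolthausen–Sznitman genealogy and a universal site frequency spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the birth–death model of tumour growth with no limit on the number of driver mutations per cell. For all fixed parameters, and every bounded distribution of fitness effects with some beneficial mass, the genealogy of a sample converges to the Bolthausen–Sznitman coalescent, with explicit speed and delay. We deduce the limiting site frequency spectrum of drivers and passengers. At fixed clone sizes it is the neutral spectrum. At positive frequencies it is a constant multiple of a parameter-free random spectrum with mean density
$$\frac{1}{f^2(1-f)\left(\pi^2+\log^2\frac{1-f}{f}\right)}.$$
For weak drivers with diminishing returns, including bounded division rates, we find a transition from a star-shaped genealogy to a time-changed Bolthausen–Sznitman coalescent.

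## 1. Introduction

Ahmed, Foo, Gunnarsson and Leder [1] and Ahmed, Foo and Leder [2] study a birth–death process in which a cell can acquire one driver, raising its division rate from $a$ to $a+b$. They prove a law of large numbers and a central limit theorem for the site frequency spectrum (SFS), and use them to estimate $b$. Cancer is a multistep process, however. The underlying question is what selection does to the SFS when drivers keep accumulating.

**Previous results.**

- *A fixed number of drivers.* Sizes and arrival times of successive types are known [3, 4]. So are Poisson–Dirichlet clone sizes and power-law spectra in a semideterministic approximation [5, 6, 7], recently extended to two drivers acquired in either order [8]. The papers [1, 2] treat the fully stochastic one-driver model.
- *Unboundedly many mutations.* Population sizes have been determined on a logarithmic scale in related models [9, 10, 11]. Logarithmic asymptotics alone do not determine mutation frequencies.
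- *Populations of regulated size.* The Bolthausen–Sznitman coalescent was predicted to describe rapid adaptation in [12, 13, 14]. Proofs include near-critical branching Brownian motion with absorption [15], and a Moran model with a single effect size and parameters that vanish with the population size [16].

**What is new.** We determine the full limiting genealogy and the SFS of a freely growing population with unlimited drivers. Theorems 1–3 use no small parameter and no semideterministic approximation. To my knowledge, neither the genealogy nor the SFS of this model was known.

The proof establishes identities of Ghirlanda–Guerra type [17]. Bovier and Kurkova [18] and Jagannath [19] used such identities for Gaussian fields on trees, where they come from Gaussian integration by parts. We obtain them by prolonging the life of one ancestor and using the lack of memory of the exponential law.

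## 2. Model and results

Each cell has a trait $x$. It divides at rate $\lambda(x)$, where $\lambda$ is nondecreasing, and dies at rate $\delta$. Its two daughters have traits $x$ and $x+\xi$. The increments $\xi$ are independent, with a law $\nu$ on a bounded interval $[-\xi_0,\xi_0]$ such that $\nu(0,\infty)>0$.

A nonzero increment is called a *driver*, and $v=\nu(\xi\ne0)$. Each daughter also receives an independent Poisson($\theta$) number of neutral *passengers*, where $\theta\ge0$. All mutations are distinct and inherited.

Let $Z(t)$ be the population size and $M(t)$ the largest trait. Sample cells $U_1,U_2,\dots$ independently and uniformly at time $t$. Let $t-T_{ij}$ be the time at which the last common ancestor of $U_i$ and $U_j$ divided, with $T_{ij}=0$ if $U_i=U_j$. We consider three spectra:

- $S_j$, the number of mutations carried by exactly $j$ cells at time $t$;
- $S_j^n$, the number carried by exactly $j$ of $U_1,\dots,U_n$;
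- $R_f$, the number carried by more than $fZ(t)$ cells.

Taking $\theta=0$ gives the driver spectra.

The Bolthausen–Sznitman coalescent [20] is the partition-valued process in which, among $n$ blocks, any given $k\ge 2$ merge at rate $(k-2)!(n-k)!/(n-1)!$. Let $\tau_{ij}$ be the time at which $i$ and $j$ merge. At time $\log(1/\alpha)$, let $K_f(\alpha)$ be the number of blocks of frequency above $f$. Let $K^n_j(\alpha)$ be the number of blocks of size $j$ in the restriction to $\{1,\dots,n\}$ at that time.

Put
$$\psi(p)=\int e^{p\xi}\nu(d\xi),\qquad I(p)=\psi(p)-p\psi'(p).$$
On $[0,\infty)$, $I$ decreases strictly from $1$ to $-\infty$. Let $p_*$ be its zero, and set
$$\psi_*=\psi(p_*),\qquad c=\psi'(p_*)=\frac{\psi_*}{p_*},\qquad s_0=\int_0^{p_*}\frac{dp}{\psi(p)}.$$

### Model A: fixed parameters

Take $\lambda(x)=x^+$, $\delta=d\ge0$, and one initial cell of trait $a>0$. Let $\mathcal S$ be the event of non-extinction, and let $t\to\infty$. If $\nu\{b\}=v=1-\nu\{0\}$, this is the replication-dependent model of [1, 2] with the one-driver cap removed.

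**Theorem 1 (growth).** The process does not explode and $P(\mathcal S)>0$. On $\mathcal S$ there is a random $W\in(0,\infty)$ such that
$$e^{-ct}M(t)\to W\ \text{ a.s.},\qquad e^{-ct}\log Z(t)\to p_*e^{-cs_0}W\ \text{ in probability}.$$

**Theorem 2 (genealogy).** Conditionally on $\mathcal S$, for every $n$,
$$(T_{ij})_{i<j\le n}\ \Rightarrow\ (s_0+\tau_{ij}/c)_{i<j\le n}.$$

**Theorem 3 (spectrum).** Let $\mu_*=\big(\psi_*-1+v+\theta(1+\psi_*)\big)/\psi_*$. Conditionally on $\mathcal S$:

1. In probability, $S_j/Z(t)\to (v+2\theta)/(j(j+1))$ for every $j\ge1$, and $\sum_{j\ge1}S_j/Z(t)\to v+2\theta$.
2. For $0<f<1$ and $2\le j\le n$,
$$\frac{R_f}{\log Z(t)}\Rightarrow\mu_*\int_0^1K_f(\alpha)\,d\alpha,\qquad \frac{S_j^n}{\log Z(t)}\Rightarrow\mu_*\int_0^1K^n_j(\alpha)\,d\alpha .$$
3. The limit satisfies
$$E\int_0^1K_f(\alpha)\,d\alpha=\int_f^1\frac{dx}{x^2(1-x)\left(\pi^2+\log^2\frac{1-x}{x}\right)}.$$

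For a single effect size $b$ and $\theta=0$, we have $\mu_*=1/\omega$, where $(\omega-1)e^\omega=(1-v)/v$. Hence **none of the limits in Theorem 3 depends on $a$, $b$ or $d$.** In particular, the fraction of mutations in at most $j$ cells, from which [2] estimates $b$, tends to the neutral pure-birth value $j/(j+1)$.

Selection remains visible at positive frequencies. The mean density behaves like $1/(f^2\log^2f)$ near $0$, rather than the neutral $1/f^2$, and it turns upward near $1$. These two asymptotes agree with the fixed-size prediction of [13].

### Model B: weak drivers with diminishing returns

Division rates are unbounded in Model A. The next theorem shows that the coalescent does not depend on this feature.

Let $\nu$ be supported on $[0,\xi_0]$. Let $g$ be $C^2$ and concave on $[0,\infty)$, with $g'>0$ and $g(0)>d\ge0$. It may be bounded. Put $g=g(0)$ on $(-\infty,0)$. Cells divide at rate $g(x/N)$ and die at rate $d$. We speed up time by $N$, so that
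$$\lambda(x)=Ng(x/N),\qquad \delta=Nd.$$
Start from one cell of trait $0$, fix $t>0$, put $\mathcal S=\{Z(t)>0\}$, and let $N\to\infty$.

Define $q_*(z)\in(0,p_*]$ by $g(z)I(q_*(z))=d$. It is nondecreasing in $z$. Define the front $z_*$ by $z_*'=g(z_*)\psi'(q_*(z_*))$ and $z_*(0)=0$. Consider also the system
$$z'=g(z)\psi'(q),\qquad q'=-g'(z)\psi(q).\tag{1}$$
Let $t_c$ be the time at which $q$ reaches $0$ when (1) starts from $(0,q_*(0))$. Since (1) conserves $g(z)\psi(q)$, we have $t_c<\infty$ exactly when $\sup g>g(0)\psi(q_*(0))$.

Choose a continuous path $(z,q)$ on $[0,t]$ with $z(0)=0$ and $q(t)=0$, as follows.

- If $t\le t_c$, it solves (1) with $q(0)\in(0,q_*(0)]$. Put $\sigma=0$.
- If $t>t_c$, it equals $(z_*,q_*(z_*))$ up to a time $\sigma\in(0,t)$ and then solves (1).

Such a path exists by the intermediate value theorem, applied to $q(t)$ as a function of $q(0)$ or of $\sigma$. Along it, $0\le q\le q_*(z)$. The function $H=g(z)\psi(q)-d$ is positive, strictly increasing on $[0,\sigma]$, and constant afterwards.

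**Theorem 4.** Put $\alpha(s)=H(t-s)/H(t)$ for $s<t$, and $\alpha(s)=0$ for $s\ge t$. Conditionally on $\mathcal S$,
$$(T_{ij})_{i<j\le n}\Rightarrow\big(\inf\{s:\alpha(s)\le e^{-\tau_{ij}}\}\big)_{i<j\le n}.\tag{2}$$
In particular, the limiting genealogy is almost surely a star if and only if $t\le t_c$. Moreover,
$$\frac{R_f}{N}\Rightarrow\int_0^\sigma g(z)\big[\psi(q)-1+v+\theta(1+\psi(q))\big]\,K_f\!\left(\frac{H(r)}{H(t)}\right)dr,$$
where $z=z(r)$ and $q=q(r)$. The same holds for $S_j^n$, $2\le j\le n$, with $K^n_j$ in place of $K_f$.

## 3. Growth estimates

A *line* is a cell together with its successive daughters of the first kind, which keep its trait. It founds new lines at rate $\lambda(x)$ and dies at rate $\delta$. We write $\mathcal F_r$ for the history up to time $r$.

**Lemma 1.** Let $m,q$ be $C^1$ functions, with $q$ positive and nondecreasing, such that $\lambda(m)\psi(q)-\delta\le qm'$. Starting from a trait $x\le m(0)$,
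$$P(M(r)>m(r)\text{ for some }r)\le e^{-q(0)(m(0)-x)}.$$

*Proof.* Sum $e^{q(r)(X_u-m(r))}$ over the living cells $u$, where $X_u$ is the trait. Each term contributes a drift equal to itself times
$$q'(X_u-m)-qm'+\lambda(X_u)\psi(q)-\delta.$$
Until the first crossing, this is nonpositive and the rates are locally bounded. The stopped sum is therefore a supermartingale, and it is at least $1$ at a crossing. ∎

In Model A, take $m=Re^{cr}$ and $q=p_*$, and let $R\to\infty$. There is no explosion, and $\sup_re^{-cr}M(r)<\infty$ a.s.

In Model B, let $m/N$ solve the front equation started from $\varepsilon$, and take $q=q_*(m/N)$. Large $\varepsilon$ gives non-explosion. Small $\varepsilon$ gives
$$M(r)\le Nz_*(r)+o_P(N)\quad\text{uniformly on }[0,t].\tag{3}$$

**Lemma 2.** There are constants $\ell_0,C_0$, depending only on $\nu$, with the following property. Let $\ell\ge\ell_0$, $p\in[0,p_*]$ and $\lambda_-=\lambda(x-C_0\ell)>0$. After time $\ell/\lambda_-$, a cell of trait at least $x$ has at least $\zeta$ descendants

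- whose traits are at least $x+\ell\psi'(p)-2\sqrt\ell$, and
- whose lineages never went below $x-C_0\ell$.

Here the law of $\zeta$ does not depend on the cell's actual trait, and
$$E\zeta\ge\exp\big(\ell(I(p)-\delta/\lambda_-)+p\sqrt\ell-C_0\big),\qquad E\zeta^2\le2e^{2\ell}.$$

*Proof.* Discard lines whose displacement from the initial trait is below $-C_0\ell$. Thin the births of the other lines to rate $\lambda_-$. Let $\zeta$ count the remaining living lines with displacement at least $\ell\psi'(p)-2\sqrt\ell$. Comparison with a Yule process gives the second moment bound.

Let $V$ be a compound Poisson process with jump measure $e^{p\xi}\nu(d\xi)$. Summing over lineages and tilting gives
$$E\zeta=e^{-\delta\ell/\lambda_-}E\Big[e^{\ell\psi(p)-pV_\ell};\ V_\ell\ge\ell\psi'(p)-2\sqrt\ell,\ \min_{[0,\ell]}V\ge-C_0\ell\Big].$$
Restrict further to $V_\ell\le\ell\psi'(p)-\sqrt\ell$. For large $C_0$ and $\ell_0$, the resulting event has probability bounded below, uniformly in $p$ and $\ell$, by the Berry–Esseen theorem and Kolmogorov's inequality. ∎

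Iterating Lemma 2 embeds a Galton–Watson process $(G_k)$ in a varying environment. Suppose step $k$ uses $\ell=\ell_k$ and has mean at least $m_k\ge1$. The variance recursion and the Paley–Zygmund inequality give
$$P\Big(G_n\ge\tfrac12\prod_{k<n}m_k\Big)\ge\frac1{4(1+\Sigma)},\qquad \Sigma=\sum_k\frac{2e^{2\ell_k}}{\prod_{i<k}m_i}.\tag{4}$$

### Convergence of the front in Model A

We claim that there is $\pi_0>0$ such that, for every $\varepsilon>0$ and all sufficiently large initial traits $x$,
$$P_x\big(M(r)\ge(1-\varepsilon)xe^{cr}\text{ for all }r\big)\ge\pi_0.\tag{5}$$
Iterate Lemma 2 with $p=p_*$ and $\ell_k=\ell+k$, where $\ell$ is a large constant. Starting from $x_0=x$ and $r_0=0$, the levels and times are
$$x_{k+1}=x_k+c\ell_k-2\sqrt{\ell_k},\qquad r_{k+1}=r_k+\frac{\ell_k}{x_k-C_0\ell_k}.$$
We have $x_k\ge x+ck^2/4$, so $\sup_k\ell_k/x_k\to0$ as $x\to\infty$. We may thus take $m_k=\exp(p_*\sqrt{\ell_k}-C_0-1)$. Then $\log\prod_{i<k}m_i$ has order $k^{3/2}$, so $\Sigma$ is finite and independent of $x$. By (4), the embedded process survives with probability at least some $\pi_0>0$.

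By dominated convergence, as $x\to\infty$,
$$\sup_k|cr_k-\log(x_k/x)|\le C\sum_k\Big(\frac{\sqrt{\ell_k}}{x_k}+\frac{\ell_k^2}{x_k^2}\Big)\to0 .$$
This proves (5).

Let $W=\limsup e^{-cr}M(r)^+$, which is finite. For $w>0$, let $E_w=\{\liminf e^{-cr}M(r)\ge(1-\varepsilon)w\}$. Apply (5) at the first time after $k$ at which $M(r)>we^{cr}$. For large $k$ this gives
$$P(E_w\mid\mathcal F_k)\ge\pi_0P(W>w\mid\mathcal F_k).$$
By Lévy's zero–one law, $E_w$ holds a.s. on $\{W>w\}$. Hence $e^{-cr}M(r)^+\to W$ a.s.

A cell of trait at least $\varepsilon>0$ produces a descendant above any given level with probability bounded below. So (5) gives $P(W>0)>0$, and the same zero–one argument gives $W>0$ a.s. on $\{\limsup M>0\}$. If $d=0$, then $M\ge a$ always. If $d>0$ and $\limsup M\le0$, all division rates are eventually below $d/2$, so the population dies out a.s. Thus $W>0$ a.s. on $\mathcal S$.

### Growth along a path

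**Lemma 3.** Let $\lambda(x)=Ng(x/N)$, where $g\ge0$ is any nondecreasing Lipschitz function, and suppose $\delta/N\to d_0$. Let $q:[0,t']\to[0,p_*]$ be Lipschitz and let $z'=g(z)\psi'(q)$. Assume $g(z)>d_0$ and $g(z)I(q)\ge d_0$ on $[0,t']$. For every $\varepsilon>0$, a cell of trait at least $Nz(0)$ has at least
$$\exp\Big(N\int_0^{t'}(g(z)I(q)-d_0)\,dr-\varepsilon N\Big)$$
descendants at time $t'$, with probability bounded away from $0$ as $N\to\infty$.

*Proof.* Near the range of $z$, define $q_*$ by $gI(q_*)=d_0$. It is Lipschitz and bounded away from $0$.

Fix a large $\ell$ and iterate Lemma 2 from $x_0=Nz(0)$. At time $r_k$ and level $x_k$, use the tilt $q_k=q(r_k)\wedge q_*(x_k/N)$. Up to vanishing errors, $(r_k,x_k/N)$ is an Euler scheme of mesh $O(1/N)$ for
$$z_\ell'=g(z_\ell)\big(\psi'(q\wedge q_*(z_\ell))-2/\sqrt\ell\big).$$
Since $q\le q_*(z)$, Gronwall's inequality gives $z_\ell\to z$ uniformly as $\ell\to\infty$. We may take
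$$\log m_k=\ell\big(I(q_k)-d_0/g(x_k/N)\big)+q_k\sqrt\ell-C_0-1 .$$
The first two terms are nonnegative. The first has order $\ell$ if $q_k\le q_*(x_k/N)/2$, and the second has order $\sqrt\ell$ otherwise. So $m_k\ge2$, and $\Sigma\le4e^{2\ell}$ in (4).

There are $(1+o(1))Ng(z_\ell)/\ell$ steps per unit time. Hence $N^{-1}\sum\log m_k$ tends to the stated integral as $N\to\infty$ and then $\ell\to\infty$. Finally, each line independently survives the last incomplete step with probability bounded below. ∎

## 4. The lineage of a sampled cell

From now on we treat both models together. The variable $s$ measures time backwards from $t$. The symbols $o_P$ and $O_P$ refer to probability on $\mathcal S$.

**In Model A**, put $N=e^{ct}$, $d_0=0$, $\bar s=\infty$ and $F=p_*e^{-cs_0}W$.

- For $s\le s_0$, define $p$ by $p'=\psi(p)$, $p(0)=0$, and put $\Lambda(s)=\psi_*e^{-cs_0}/\psi(p(s))$.
- For $s\ge s_0$, put $p(s)=p_*$ and $\Lambda(s)=e^{-cs}$.

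**In Model B**, put $W=1$, $d_0=d$, $\bar s=t$ and
$$p(s)=q(t-s),\qquad\Lambda(s)=g(z(t-s)),\qquad F=\int_0^t(g(z)I(q)-d)\,dr.$$

In both models define, on $[0,\bar s)$,
$$\beta=\Lambda(0)-d_0,\qquad \alpha=\frac{\Lambda\psi(p)-d_0}{\beta},$$
$$\gamma=\Lambda\,(1+\psi(p)),\qquad\kappa=\Lambda\,(\psi(p)-1+v)+\theta\gamma .$$
In Model B this $\alpha$ is the one in Theorem 4. In Model A, $\alpha(s)=1\wedge e^{-c(s-s_0)}$, so Theorem 2 is also the statement (2). By Section 3,
$$\sup_{r\le t}\lambda(M(r))+\int_0^t\lambda(M(r))\,dr=O_P(N).\tag{6}$$

### A change of measure

The lineage of a cell $u$ alive at time $t$ is its sequence of ancestral divisions. Mark a division $\circ$ if the lineage follows the first daughter, and $\xi$ if it follows the daughter with increment $\xi$. Let $X_u(r)$ be the trait along the lineage.

Let $Q$ be the law of a single lineage $X$ in which, at time $r$, marks $\circ$ occur at rate $\lambda(X)$ and marks $\xi$ occur at rate $\lambda(X)e^{p(t-r)\xi}\nu(d\xi)$. Put
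$$\log D_u=\int_0^tp(t-r)\,dX_u(r)-\int_0^t\big[\lambda(X_u(r))\psi(p(t-r))-\delta\big]dr .$$
The standard many-to-one formula states that, for any set $\mathcal B$ of lineages,
$$E\sum_{u\text{ alive at }t}D_u\mathbf 1\{u\in\mathcal B\}=Q(\mathcal B).\tag{7}$$
Indeed, the mean measure of lineages has a factor $\lambda(X)\,dr$ or $\lambda(X)\,dr\,\nu(d\xi)$ for each division, times $\exp(-\int(\lambda(X)+\delta))$. Multiplying by $D_u$ gives $Q$.

**Lemma 4.** We have $\log Z(t)=FN+o_P(N)$. Moreover, if $Q(\mathcal B_N)\le e^{-\varepsilon N}$ for some $\varepsilon>0$ and all large $N$, then $P(U_1\in\mathcal B_N,\ \mathcal S)\to0$.

*Proof. Lower bound in Model A.* Apply Lemma 3 with $g(z)=z^+$, large parameter $x$, $q(r)=p(s_0-r)$ and $z=\psi_*/\psi(q)$. Over $[0,s_0]$ the integral is
$$\psi_*\int_0^{p_*}\frac{I(p)}{\psi(p)^2}\,dp=\psi_*\Big[\frac p{\psi(p)}\Big]_0^{p_*}=p_*.$$
A line of trait $x$ founds lines of trait at least $x$ at rate at least $x\nu(0,\infty)$. For fixed $\varepsilon'>0$, the number of these alive at time $\varepsilon'$ tends to infinity in probability as $x\to\infty$. Apply Lemma 3 independently to each of them, with $t'=s_0-\varepsilon'$ and $\varepsilon'$ small. This gives
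$$P_x\big(\log Z(s_0)\ge(p_*-\varepsilon)x\big)\to1\quad\text{for every }\varepsilon>0.$$
Using the fittest cell at time $t-s_0$, we get $\log Z(t)\ge FN-o_P(N)$.

*Lower bound in Model B.* While positive, $Z$ jumps at rate at least $Ng(0)$, and its jump chain dominates a random walk with positive drift. So $P(\mathcal S)\ge1-d/g(0)$, and $P(0<Z(\varepsilon')\le L)\to0$ for all fixed $\varepsilon',L$. Apply Lemma 3 to each cell alive at time $\varepsilon'$, with $t'=t-\varepsilon'$. For small $\varepsilon'$,
$$P\big(Z(\varepsilon')>0,\ Z(t)<e^{(F-\varepsilon)N}\big)\to0.\tag{8}$$

*The weights.* We claim that
$$\min_u\log D_u\ge-FN-o_P(N).\tag{9}$$
In Model A, all traits exceed $-\xi_0$, because cells of nonpositive trait do not divide. Integration by parts and $p'=\psi(p)$ on $[0,s_0]$ give
$$\log D_u\ge-A_u-p_*(a+\xi_0),\qquad A_u=\psi_*\int_0^{t-s_0}X_u^+\,dr.\tag{10}$$
Also $A_u\le\psi_*\int_0^{t-s_0}M^+\,dr=FN+o(N)$. This proves (9) in Model A.

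In Model B, integration by parts gives
$$\log D_u=-N\int_0^t\big[q'X_u/N+g(X_u/N)\psi(q)-d\big]dr.$$
The integrand is concave in $X_u/N$. Its derivative at $z(r)$ is $q'+g'(z)\psi(q)$. This vanishes for $r>\sigma$. For $r<\sigma$ it is bounded and nonnegative, and there $X_u/N\le z+o_P(1)$ by (3). So the integral is at most $o_P(1)$ plus its value at $z$. A second integration by parts shows that this value is $F$, which proves (9).

*Conclusion.* By (7), (9) and Markov's inequality, the number of living cells in $\mathcal B_N$ is at most $e^{FN+o_P(N)}Q(\mathcal B_N)$. Together with the lower bounds, this proves both assertions. ∎

This completes the proof of Theorem 1. We also have
$$Z(t-s_1)=o_P(Z(t))\quad\text{for each fixed }s_1\in(0,\bar s).\tag{11}$$
In Model A this follows from Theorem 1. In Model B, fix any $L$. For large $N$, each cell alive at $t-s_1$ independently leaves at least $L$ descendants at $t$ with probability at least $(1-d/g(0))/2$. Since also $Z(t)\to\infty$ on $\mathcal S$, (11) follows.

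For a cell $w$, let $t_w$ be its birth time, $L_w$ its lifetime and $\rho_w=\lambda(X_w)+\delta$. Write $w\preceq u$ if $w$ is $u$ or an ancestor of $u$. Fix $h>0$ and put
$$\eta=h/N,\qquad y=\beta Wh.$$

**Lemma 5.** Let $X=X_{U_1}$.

(a) $\lambda(X(t-s))/N=W\Lambda(s)+o_P(1)$, uniformly on bounded sets of $s$.

(b) Uniformly in $s\le t$, the lineage of $U_1$ has $WN\int_0^s\gamma+o_P(N)$ divisions and $WN\int_0^s\kappa+o_P(N)$ mutations during $[t-s,t]$.

(c) For every compact interval $J\subset(0,\bar s)$,
$$\frac1N\sum_{w\preceq U_1,\ t-t_w\in J}e^{\rho_w\eta}\mathbf 1\{L_w>\eta\}=W\int_J\gamma(s)e^{-\alpha(s)y}ds+o_P(1).$$

*Proof.* Under $Q$, the sum of a bounded function of the marks, minus its compensator, is a martingale with bounded jumps. Its predictable quadratic variation is at most $C\int\lambda(X)$. Consider the event that $\int_0^t\lambda(X)\le RN$ and the martingale ever exceeds $\varepsilon N$ in absolute value. By Bernstein's martingale inequality, its $Q$-probability is exponentially small in $N$.

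By Lemma 4 and (6), each such compensated sum is therefore uniformly $o_P(N)$ along the lineage of $U_1$. In particular,
$$X(r)=X(0)+\int_0^r\lambda(X(r'))\,\psi'(p(t-r'))\,dr'+o_P(N).\tag{12}$$

(a) In Model B, this follows from (12) and Gronwall's inequality.

In Model A, fix $L>s_0$. Since $-\Lambda'=\Lambda\psi'(p)$, Gronwall's inequality gives
$$X^+(t-s)/N=W'\Lambda(s)+o_P(1)\ \text{ on }[0,L],\qquad W'=\frac{X^+(t-L)}{N\Lambda(L)}.$$
By (7) and (10), only $O_P(e^{(F-\varepsilon)N})=o_P(Z(t))$ cells have $A_u\le(F-\varepsilon)N$. Hence $\int_0^{t-s_0}(M^+-X^+)\,dr=o_P(N)$. The integrand is nonnegative, so restricting to $[t-L,t-s_0]$ gives $W'=W+o_P(1)$.

(b) For divisions and drivers, insert (a) into the compensators. In Model A, their part before time $t-L$ is at most $C\int_0^{t-L}M^+\le C'We^{-cL}N+o(N)$. This gives uniformity over all $s$. For passengers, use the law of large numbers, since they are independent of the tree.

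(c) Keep only the ancestors of generation at most $RN$ with $\lambda(X_w)\le RN$. By (a) and (b), for large $R$ this changes the sum only with small probability. The terms are now bounded. Under $Q$, the conditional mean of the term of $w$, given the lineage up to time $t_w$, is
$$\exp\Big(\delta\eta-\lambda(X_w)\int_{t_w}^{t_w+\eta}\psi(p(t-r))\,dr\Big).$$
By Azuma's inequality and Lemma 4, we may replace each term by this mean, at a total cost $o_P(N)$. By (a), the mean is $e^{-\alpha(t-t_w)y}+o_P(1)$, uniformly in $w$. Now sum using (b). ∎

### Families grow at a common rate

Let $Z_u(r)$ be the number of cells $u'\succeq u$ alive at time $r$.

**Lemma 6.** The ratio $Z(t-\eta)/(Z(t)\vee1)$ is bounded in $L^2(P)$. For each $s_1\in(0,\bar s)$,
$$\sum_{u\text{ alive at }t-s_1}\big|Z_u(t-\eta)-e^{-y}Z_u(t)\big|=o_P(Z(t)).$$

*Proof.* Condition on $\mathcal F_{t-\eta}$. Each line survives to time $t$ independently, with probability $e^{-\delta\eta}$, which is bounded below. If $B$ is Binomial$(k,\pi_1)$, then
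$$E(B\vee1)^{-2}\le E\frac{6}{(B+1)(B+2)}\le\frac{6}{k^2\pi_1^2}.$$
This proves the first claim.

By (6), we may assume that all division rates at time $t-\eta$ are at most $RN$. The function $\lambda$ is Lipschitz uniformly in $N$. So the probability that a given cell's family advances $k$ generations within time $\eta$ is at most
$$\frac{2^k(RN+Ck)^k\eta^k}{k!}\le\big(2e(Rh/k+C\eta)\big)^k\le16^{-k}$$
for all large $k$ and $N$. The number of cells born in the family therefore has a bounded third moment.

Within $k$ generations, rates change by at most $Ck$. Thus, with probability $1-o(1)$ uniformly, the family of a cell of trait $x$ can be coupled to agree with a linear birth–death process with rates $\lambda(x),\delta$. Its size at time $t$ has bounded variance and mean $e^{(\lambda(x)-\delta)\eta}+o(1)$.

Put $\hat W=M(t-\eta)/N$ in Model A and $\hat W=1$ in Model B, so that $\hat W=W+o_P(1)$. Call a trait $x$ atypical if $|\lambda(x)/N-\hat W\Lambda(0)|>\varepsilon$. By Lemma 5(a), $o_P(Z(t))$ cells are atypical at time $t$. Each atypical line at time $t-\eta$ survives independently with probability bounded below. So their number is also $o_P(Z(t))$.

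Since $\varepsilon$ is arbitrary, the absolute differences between the conditional mean family sizes and $e^y$ sum to $o_P(Z(t))$. Now group the centred family sizes by their ancestor $u$ at time $t-s_1$. The absolute values of the group sums have total conditional mean at most
$$C\sum_u\sqrt{Z_u(t-\eta)}\le C\sqrt{Z(t-s_1)Z(t-\eta)}.$$
This is $o_P(Z(t))$ by (11). ∎

## 5. Delaying one ancestor: proof of (2)

Let $\langle\cdot\rangle$ denote the average over the sample, with value $0$ if $Z(t)=0$.

In Model A, fix a large $w_0$ and let $A=\{1/w_0\le W\le w_0\}$. In Model B, let $A=\mathcal S$ and $w_0=1$. It suffices to prove (2) conditionally on $A$. Fix the following:

- $n\ge1$, $h\in(0,1)$ and $s_1\in(0,\bar s)$;
- a compact interval $J\subset(s_1,\bar s)$;
- a constant $R>w_0\max(\int_0^{\bar s}\gamma,\ \sup\Lambda)$;
- a continuous function $\varphi$ of $T=(T_{ij})_{i,j\le n}\in[0,\infty]^{n\times n}$ that depends only on the entries $T_{ij}\vee s_1$.

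Let $\chi_w$ be the indicator that $w$ is born, $t-t_w\in J$, its generation is at most $RN$, and $0<\lambda(X_w)\le RN$. On $A$, by Lemma 5, with probability tending to one $\chi_w=1$ for all $w\preceq U_1$ with $t-t_w\in J$.

### Step 1: an exact identity

Label potential cells by the vertices of the binary tree. Given the increments, construct the process from independent lifetimes $L_w\sim\mathrm{Exp}(\rho_w)$ and independent decisions to divide or die. Put
$$Y_w=\langle\varphi(T)\mathbf 1\{w\preceq U_1\}\rangle.$$
Let $Y_w^\eta$ be the same quantity after replacing $L_w$ by $L_w+\eta$. This delays the whole subtree of $w$ by $\eta$.

For $L\sim\mathrm{Exp}(\rho)$ and any bounded measurable $G$,
$$E\,G(L+\eta)=E\big[e^{\rho\eta}\mathbf 1\{L>\eta\}G(L)\big].$$
Neither $\chi_w$ nor the history before $t_w$ depends on $L_w$. Therefore
$$\Delta=\frac1N\sum_w\chi_w\big(e^{\rho_w\eta}\mathbf 1\{L_w>\eta\}Y_w-Y_w^\eta\big)$$
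satisfies
$$E[\Delta\mid\mathcal F_r]=0\quad\text{for }r<t-\max J.\tag{13}$$

### Step 2: integrability

After the delay, the frequency of the family of $w$ is
$$\frac{Z_w(t-\eta)}{Z(t)-Z_w(t)+Z_w(t-\eta)}\le\frac{Z_w(t)+Z_w(t-\eta)}{Z(t)\vee1},\tag{14}$$
with $0/0=0$. Distinct cells of one generation have disjoint families, and at most $RN$ generations contribute. Hence
$$|\Delta|\le C\Big(1+\frac{Z(t-\eta)}{Z(t)\vee1}\Big),$$
and $\Delta$ is bounded in $L^2$ by Lemma 6. It follows that
$$E[\mathbf 1_AW^{-2}\Delta]\to0.\tag{15}$$
In Model A, approximate $\mathbf 1_AW^{-2}$ in $L^2$ by $\mathcal F_r$-measurable variables and use (13). In Model B, $E\Delta=0$ and $\Delta=0$ on $\{Z(t-\eta)=0\}$, while $P(Z(t-\eta)>0=Z(t))\to0$ by (8).

### Step 3: the effect of a delay

Call the cells alive at time $t-s_1$ in the undelayed tree *founders*. The founders of the sampled cells determine whether $w\preceq U_1$. They also determine $T\vee s_1$, and for given founders the delay changes this array by at most $\eta$. By uniform continuity of $\varphi$ and (14), ignoring this change alters $\Delta$ by $o_P(1)$.

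Sampling chooses founder $u$ with weight $Z_u(t)$. The delay changes the weights of the founders $u\succeq w$ to $Z_u(t-\eta)$. Replace these new weights by $e^{-y}Z_u(t)$. The total weight is then at least $e^{-y}Z(t)$. So the replacement changes $Y_w^\eta$ by at most $2ne^y\|\varphi\|_\infty\varepsilon_w$, where
$$\varepsilon_w=\frac1{Z(t)}\sum_{\text{founders }u\succeq w}\big|Z_u(t-\eta)-e^{-y}Z_u(t)\big|.$$
Summing generation by generation, Lemma 6 gives $N^{-1}\sum_w\chi_w\varepsilon_w=o_P(1)$.

Put $f_w=Z_w(t)/Z(t)$ and $n_w=\#\{i\le n:w\preceq U_i\}$. We have shown that
$$\frac1N\sum_w\chi_wY_w^\eta=\Big\langle\frac{\varphi(T)}N\sum_{w\preceq U_1}\chi_w\frac{e^{-yn_w}}{(1-(1-e^{-y})f_w)^n}\Big\rangle+o_P(1).\tag{16}$$

### Step 4: expansion in $h$

On $A$, the last fraction in (16) equals $1-y(n_w-nf_w)+O(h^2)$, with a deterministic constant. Also $f_w=\langle\mathbf 1\{w\preceq U_{n+1}\}\rangle$. If $w\preceq U_1$, then $w\preceq U_i$ exactly when $T_{1i}<t-t_w$.

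Apply Lemma 5(b) to (16), and Lemma 5(c) to the other half of $\Delta$. On $A$ we obtain
$$\Delta=\beta hW^2\langle\Gamma\rangle+O(h^2)+o_P(1),$$
where
$$\Gamma=\varphi(T)\int_J\gamma(s)\Big(\sum_{i\le n}\mathbf 1\{T_{1i}\le s\}-\alpha(s)-n\mathbf 1\{T_{1,n+1}\le s\}\Big)ds.$$
By (15) and uniform integrability, $\limsup|E[\mathbf 1_A\langle\Gamma\rangle]|\le Ch$. Since $\Gamma$ does not depend on $h$,
$$E[\mathbf 1_A\langle\Gamma\rangle]\to0.$$

Take any subsequential limit, under $P(\cdot\mid A)$, of the array $(T_{ij})$ in the compact space $[0,\infty]^{\mathbb N\times\mathbb N}$. The limit is exchangeable and satisfies $T_{ij}\le T_{ik}\vee T_{kj}$. The function $\Gamma$ is bounded and continuous, so $E\Gamma=0$ in the limit.

Now vary $J$, use $\gamma>0$ and right-continuity in $s$, and let $s_1\downarrow0$. By exchangeability, for all $k\le n$ and $s\ge0$,
$$P\big(T_{k,n+1}\le s\mid(T_{ij})_{i,j\le n}\big)=\frac{\#\{i\le n:T_{ki}\le s\}-\alpha(s)}n.\tag{17}$$
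In Model B, both sides equal $1$ for $s\ge t$.

### Step 5: identifying the limit

Identity (17) determines the law of the array, by induction on $n$. To see this, take thresholds $a_1,\dots,a_n$, and let $a_k$ be the smallest. The ultrametric inequality gives
$$\{T_{i,n+1}\le a_i\ \forall i\le n\}=\{T_{k,n+1}\le a_k\}\cap\{T_{ik}\le a_i\ \forall i\le n\}.$$
The conditional probability of this event is given by (17).

It remains to check that the limit in (2) satisfies (17). We use the Goldschmidt–Martin construction of the Bolthausen–Sznitman coalescent [21]. Attach each integer $i\ge2$ to a uniformly chosen smaller integer, and put independent $\mathrm{Exp}(1)$ clocks on the edges. When the clock of a remaining edge rings, merge the subtree below it into the vertex above it.

Let $B$ be a block of the restriction to $\{1,\dots,n\}$ at time $\tau$. The integer $n+1$ has joined $B$ in exactly two cases: its parent is a non-minimal element of $B$, or its parent is $\min B$ and its own clock has rung. Given the history of $\{1,\dots,n\}$, this has probability $(|B|-e^{-\tau})/n$. With $e^{-\tau}=\alpha(s)$, this is (17).

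This proves Theorem 2 and the first part of Theorem 4. ∎

## 6. The spectra

### Samples

Count each mutation carried by $j$ sampled cells with weight $1/j$ on each of their lineages. Lemma 5(b) gives
$$\frac{S_j^n}{WN}=\frac1j\sum_{i\le n}\int_0^{\bar s}\kappa(s)\,\mathbf 1\big\{\#\{k\le n:T_{ik}\le s\}=j\big\}\,ds+o_P(1).$$
Since $\kappa$ is integrable, the main term is continuous in $T$. By (2),
$$\frac{S_j^n}{WN}\Rightarrow\int_0^{\bar s}\kappa(s)K_j^n(\alpha(s))\,ds.\tag{18}$$

### Positive frequencies

Call a living cell *ordinary* if it carries at most $WN(1+\int\kappa)$ mutations. By Lemma 5(b), a fraction $1-o_P(1)$ of cells is ordinary.

Define a random measure $\mathsf m$ on $[0,1]$ as follows. For each ordinary cell and each mutation it carries, put mass $1/(WNZ(t))$ at the frequency of that mutation. The total mass is at most $1+\int\kappa$, and
$$\frac{R_f}{WN}=(1+o_P(1))\int_{(f,1]}x^{-1}\mathsf m(dx).$$
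By Lemma 5(b), for every $j\ge1$,
$$\int x^{j-1}\mathsf m(dx)=\Big\langle\int_0^{\bar s}\kappa(s)\mathbf 1\{T_{1i}\le s\ \forall i\le j\}\,ds\Big\rangle+o_P(1).$$
A product of such averages is an average over disjoint groups of sampled cells. So all their joint moments converge, by (2).

Let $P_k(s)$ be the block frequencies of the coalescent at time $\log(1/\alpha(s))$. By exchangeability and the law of large numbers for block frequencies, the limiting moments are those of $\int\kappa(s)\sum_kP_k(s)^j\,ds$ for $j\ge2$, and of $\int\kappa$ for $j=1$.

Polynomials are dense in $C[0,1]$, so $\mathsf m$ converges in law. On $(0,1]$, its limit puts mass $\kappa(s)P_k(s)\,ds$ at each $P_k(s)$.

At time $\log(1/\alpha)$, with $0<\alpha<1$, the frequency of the block containing $1$ has the Beta$(1-\alpha,\alpha)$ law [20, 22]. Hence the limiting measure a.s. has no atom at $f$, and
$$\frac{R_f}{WN}\Rightarrow\int_0^{\bar s}\kappa(s)K_f(\alpha(s))\,ds.\tag{19}$$
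Since $K_f(1)=K_j^n(1)=0$ for $j\ge2$, (18) and (19) complete the proof of Theorem 4.

In Model A, for $s>s_0$ we have $\kappa(s)\,ds=\mu_*p_*e^{-cs_0}|d\alpha|$. Also $\log Z(t)=(p_*e^{-cs_0}+o_P(1))WN$. This proves part 2 of Theorem 3.

For part 3, the Beta law gives
$$EK_f(\alpha)=\int_f^1\frac{\sin\pi\alpha}{\pi}\,\frac{e^{\alpha l(x)}}{x(1-x)}\,dx,\qquad l(x)=\log\frac{1-x}x .$$
Now use $\int_0^1\sin(\pi\alpha)e^{\alpha l}d\alpha=\pi(1+e^l)/(\pi^2+l^2)$ and $1+e^{l(x)}=1/x$.

### Fixed clone sizes in Model A

Let $B(t)$ be the number of lines born by time $t$. We first show that $B(t)/Z(t)\to1$ in probability on $\mathcal S$.

Listed in order of birth, the lines have independent $\mathrm{Exp}(d)$ lifetimes. By Chernoff's bound, with probability tending to one, at least $ke^{-dt}/2$ of the first $k$ lifetimes exceed $t$, simultaneously for all $k\ge e^{(d+1)t}$. On this event,
$$B(t)\le e^{(d+1)t}+2e^{dt}Z(t).$$
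Theorem 1 then gives $B(t-\varepsilon)=o_P(Z(t))$. Every line born after $t-\varepsilon$ and by time $t$, with lifetime above $\varepsilon$, is alive at $t$. So the strong law gives
$$B(t)\ge Z(t)\ge(e^{-d\varepsilon}+o(1))B(t)-B(t-\varepsilon).$$
Letting $\varepsilon\downarrow0$ proves the claim.

Consider a rate-one Yule process run for time $y$. Its mean number of mutations carried by exactly $j$ cells is
$$(v+2\theta)\,e^y\int_0^ye^{-2r}(1-e^{-r})^{j-1}dr.$$
Apply the coupling and moment bounds from the proof of Lemma 6, noting that $\delta\eta\to0$ and $Z(t-\eta)/Z(t)\to e^{-y}$. By Chebyshev's inequality, mutations arising after time $t-\eta$ contribute
$$(v+2\theta)\int_0^ye^{-2r}(1-e^{-r})^{j-1}dr+o_P(1)$$
to $S_j/Z(t)$.

The number of earlier mutations is $(v+2\theta+o_P(1))B(t-\eta)$. They contribute at most $(v+2\theta)e^{-y}+o_P(1)$. Let $h\to\infty$, so that $y\to\infty$ on $\mathcal S$. The integral tends to $1/(j(j+1))$, which gives the limit of $S_j/Z(t)$.

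These limits sum to $v+2\theta$, and the total number of mutations ever produced is $(v+2\theta+o_P(1))Z(t)$. This completes the proof of Theorem 3. ∎

## 7. Scope

The theorems concern sampling at deterministic times, bounded fitness effects and mutation at division. We do not treat detection-size sampling or replication-independent mutation, both of which [1, 2] cover for one driver. We give no rate of convergence. The estimators of [1, 2] remain appropriate while second drivers are negligible; our results describe the regime in which each lineage has accumulated many.
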